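\documentclass[10pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\setlist[enumerate, 1]{label=\upshape (\arabic*)}
\setlist{leftmargin=2.5em}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\Spec}[1]{\mathsf{S}#1}
\newcommand*{\Fraisse}{Fra\"{i}ss\'e}

\title[The \Fraisse{} theorem for graphs and relations]{The \Fraisse{} Theorem for Relations between Finite Graphs: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barto\v{s}, Bice and Vignati proved that a suitable category of finite graphs and relations determines a generic metrizable compactum, namely the spectrum of any of its lax-\Fraisse{} sequences.

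We give a short self-contained proof of their theorem. The main step shows that the spectrum of a star-refining sequence can be recovered from arbitrary functions chosen inside the bonding relations. Once such functions are chosen, the lax back-and-forth diagram commutes exactly, and uniqueness reduces to the fact that an inverse sequence has the same limit as its subsequences.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The approximation of compact spaces by finite combinatorial objects goes back at least to Alexandroff \cite{Ale}. When these objects are graphs, the usual procedure is to take an inverse limit along edge-preserving functions and then collapse the edges of the limit. This underlies both the projective \Fraisse{} theory of Irwin and Solecki \cite{IS} and the cell structures of D\k{e}bski and Tymchatyn \cite{DT}. Barto\v{s}, Bice and Vignati \cite{BBV2} proposed to connect the graphs by relations instead. A sequence of relations makes the union of the graphs into a poset, and the space is the spectrum of that poset in the sense of \cite{BBV1}. This framework has since been used to study homeomorphisms of the pseudoarc \cite{BM} and of the Cantor and Lelek fans \cite{Mal2}.

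Relations can be compared by inclusion, so besides \Fraisse{} sequences there are \emph{lax-\Fraisse{}} sequences, which absorb morphisms only up to inclusion. The central result of the theory is \cite[Theorem~4.34]{BBV2}. It says that, in a directed category with amalgamation and enough edge-witnessing and star-refining morphisms, such sequences exist, their edges agree with the overlaps in the poset, and their spectra are all homeomorphic to one metrizable space. Our purpose is to give a direct proof of the whole of this result, which is stated as Theorem~\ref{Main} below.

The difficulty lies in uniqueness. Back-and-forth between two lax-\Fraisse{} sequences gives a diagram which need not commute. In \cite{BBV2} this is handled by translating the conditions on the graphs into conditions on the posets and then applying \cite[Proposition~3.11]{BBV1}, which rests on the theory of refiners between regular $\omega$-posets. Metrizability is likewise imported from \cite[Corollary~2.40]{BBV1}. The theory of refiners was later extended by Bice and Malicki \cite{BM}. Malicki \cite[\S3]{Mal1} has given a concise account of the basic properties of spectra, while referring to \cite{BBV2} for the uniqueness of \Fraisse{} limits.

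We instead choose a function inside each relation of the back-and-forth diagram. This produces a single ordinary inverse sequence, whose even terms come from the first lax-\Fraisse{} sequence and whose odd terms come from the second. It remains to see that the choice loses no information. This is Proposition~\ref{Quotient}: whichever functions are chosen, the spectrum is their inverse limit modulo the relation of being at distance at most two in every coordinate. The same argument shows that the spectrum is compact and Hausdorff. Thus refiners, regularity, primeness and the invariance of spectra under taking subsequences all drop out of the proof. Beyond elementary topology, we quote only K\H{o}nig's lemma and Urysohn's metrization theorem.

Several ingredients are borrowed. The construction of a \Fraisse{} sequence and the back-and-forth recursion are standard, see Kubi\'s \cite{Kub}. Quotients of inverse limits of graphs are the subject of \cite{IS,DT}, and they are compared with spectra in \cite[\S4.1]{BBV2}, where a connection is worked out for the arc. Our quotient map is modelled on the star-below relation $\vartriangleleft$ of \cite{BBV1}, and more specifically on the assignment of a point $U^\vartriangleleft$ to an unbounded clique $U$ in \cite[\S2.2]{BM}. What we add is the reduction to arbitrarily chosen functions and the description of the fibres in terms of the graphs alone.

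In Section~\ref{s.prelim} we collect the definitions, and in Section~\ref{s.category} we record how the relevant classes of morphisms behave under composition. The quotient description and the theorem are proved in Section~\ref{s.compacta}. Section~\ref{s.examples} contains two examples, and Section~\ref{s.concluding} comments on the hypotheses.

\section{Preliminaries: Graphs, sequences, and spectra}\label{s.prelim}

Apart from choice functions and full up-sets, the terminology of this section is that of \cite{BBV2}.

\subsection{Graphs and relations}

By a \emph{graph} we mean a finite non-empty set with a reflexive symmetric relation $\sqcap$. The \emph{star} of a vertex $g$ is $g^\sqcap=\{g':g\sqcap g'\}$. A relation $R\colon G\to H$ is a subset of $H\times G$, and a function $f$ is identified with the set of pairs $(f(g),g)$. We write $R^{-1}$ for the converse of $R$ and denote composition by juxtaposition.

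\begin{dfn}
A relation $R\colon G\to H$ between graphs is
\begin{itemize}
\item \emph{edge-preserving} if $R\,{\sqcap}\,R^{-1}\subseteq{\sqcap}$;
\item \emph{edge-surjective} if ${\sqcap}\subseteq R\,{\sqcap}\,R^{-1}$;
\item \emph{edge-witnessing} if ${\sqcap}\subseteq RR^{-1}$;
\item \emph{star-refining} if for each $g\in G$ some $h\in H$ is related to every vertex of $g^\sqcap$;
\item \emph{co-surjective} if each $g\in G$ is related to some $h\in H$;
\item \emph{co-injective} if for each $h\in H$ some $g\in G$ is related to $h$ and to nothing else.
\end{itemize}
\end{dfn}

Graphs with edge-preserving, co-surjective, co-injective relations form the category $\mathbf B$. Graphs with edge-preserving, edge-surjective relations form the category $\mathbf E$. Every $R\colon G\to H$ in $\mathbf B$ is \emph{surjective}, i.e.\ $\mathrm{id}_H\subseteq RR^{-1}$. By co-surjectivity it also contains a function $f\colon G\to H$, which we call a \emph{choice function} of $R$. Such an $f$ is edge-preserving because $R$ is, so it maps $g^\sqcap$ into $f(g)^\sqcap$.

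\subsection{The spectrum of a sequence}

A \emph{sequence} $(G_n,\sqsupset^m_n)$ in a subcategory of $\mathbf B$ consists of morphisms ${\sqsupset^m_n}\colon G_n\to G_m$, for $m\leq n<\omega$, with ${\sqsupset^n_n}=\mathrm{id}$ and ${\sqsupset^l_m}\,{\sqsupset^m_n}={\sqsupset^l_n}$. Restricting to an infinite set of indices gives a \emph{subsequence}. A sequence is called star-refining or edge-witnessing if $\sqsupset^m_n$ is so whenever $m<n$.

The \emph{induced poset} $\PP$ is the disjoint union of the \emph{levels} $G_n$, where $p\in G_m$ and $q\in G_n$ satisfy $p\geq q$ when $m\leq n$ and $p\sqsupset^m_nq$. The sequence is \emph{edge-faithful} if two vertices $g,h$ of the same level satisfy $g\sqcap h$ exactly when they have a common lower bound in $\PP$.

A set $D\subseteq\PP$ \emph{refines} $C\subseteq\PP$ if each element of $D$ lies below an element of $C$. A \emph{band} is a finite set $D$ such that each element of $\PP$ is comparable with an element of $D$. A \emph{cap} is a set refined by some band, and a \emph{selector} is a set meeting all caps. The \emph{spectrum} $\Spec\PP$ is the set of minimal selectors, with the topology generated by the sets
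\[
p^\in=\{S\in\Spec\PP:p\in S\},\qquad p\in\PP.
\]

Call an up-set of $\PP$ \emph{full} if it meets every level. We will only use selectors through the following known description (cf.\ \cite[\S2.2]{BBV2}).

\begin{lemma}\label{Points}
The points of $\Spec\PP$ are the minimal full up-sets.
\end{lemma}

\begin{proof}
Levels are bands, by surjectivity and co-surjectivity, and a band is refined by any level later than all those it meets. Hence the caps are the sets refined by a level. Now $S$ is a selector if and only if $\PP\setminus S$ is not a cap, that is, if and only if each level has an element all of whose upper bounds lie in $S$. So the selectors are exactly the sets containing a full up-set.
\end{proof}

\section{Categories of graphs}\label{s.category}

Let $\mathbf C$ be a subcategory of $\mathbf B$. A class of its morphisms is \emph{wide} if each object of $\mathbf C$ is the codomain of one of them. It is an \emph{ideal} if it is stable under composition, on either side, with morphisms of $\mathbf C$. The category is \emph{directed} if it is non-empty and any two objects receive morphisms from a common object. It has \emph{amalgamation} if for all $R,R'\in\mathbf C$ with the same codomain there are $B,B'\in\mathbf C$ with $RB=R'B'$.

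The next lemma consists of the elementary computations behind \cite[Proposition~3.4 and Lemma~4.33]{BBV2}.

\begin{lemma}\label{Compose}
Let $A,R,B$ be morphisms of $\mathbf B$ such that $ARB$ is defined.
\begin{enumerate}
\item\label{c.star} If $R$ is star-refining, then so is $ARB$.
\item\label{c.wit} If $R$ is edge-witnessing and $A$ is edge-surjective, then $ARB$ is edge-witnessing.
\item\label{c.sur} If $RB$ is edge-witnessing, then $R$ is edge-surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c.star}: Take choice functions $a\subseteq A$ and $b\subseteq B$. Given $g$, some $h$ is $R$-related to all of $b(g)^\sqcap$, and then $a(h)$ is $ARB$-related to all of $g^\sqcap$.

\ref{c.wit}: As $\mathrm{id}\subseteq BB^{-1}$, we have ${\sqcap}\subseteq A\,{\sqcap}\,A^{-1}\subseteq ARR^{-1}A^{-1}\subseteq ARB(ARB)^{-1}$.

\ref{c.sur}: As $BB^{-1}\subseteq B\,{\sqcap}\,B^{-1}\subseteq{\sqcap}$, we have ${\sqcap}\subseteq RBB^{-1}R^{-1}\subseteq R\,{\sqcap}\,R^{-1}$.
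\end{proof}

\section{Compacta from choice functions}\label{s.compacta}

\subsection{Threads and quotients}\label{ss.threads}

Consider graphs $L_k$ and edge-preserving functions $f_k\colon L_{k+1}\to L_k$. Their inverse limit is the compact space of \emph{threads}
\[
\textstyle L_\infty=\{t\in\prod_kL_k:\forall k\ (f_k(t_{k+1})=t_k)\},
\]
where each $L_k$ has the discrete topology. For $s,t\in L_\infty$ we put
\[
s\approx t\qquad\Leftrightarrow\qquad\forall k\ (s_k^\sqcap\cap t_k^\sqcap\neq\emptyset).
\]
Since $f_k$ maps $s_{k+1}^\sqcap\cap t_{k+1}^\sqcap$ into $s_k^\sqcap\cap t_k^\sqcap$, it is enough to check this for infinitely many $k$. So the natural homeomorphism between $L_\infty$ and the limit of any subsequence of $(L_k,f_k)$ preserves $\approx$ in both directions.

\begin{prp}\label{Quotient}
Let $(G_n,\sqsupset^m_n)$ be a sequence in $\mathbf B$ with induced poset $\PP$ such that, for each $m$, the morphism $\sqsupset^m_n$ is star-refining for all large $n$. Take any $n_0<n_1<\cdots$, put $L_k=G_{n_k}$, and let $f_k$ be any choice function of $\sqsupset^{n_k}_{n_{k+1}}$. Then $\approx$ is an equivalence relation, $\Spec\PP$ is compact and metrizable, and
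\[
\Spec\PP\cong L_\infty/{\approx}.
\]
\end{prp}

\begin{proof}
To a thread $t$ we assign the up-set
\[
\pi(t)=\{p\in\PP:p\text{ is an upper bound of }t_j^\sqcap\text{ for some }j\}.
\]
It is full, by the star-refining hypothesis. We claim that, for every $k$,
\begin{equation}\label{Near}
s\approx t\qquad\Rightarrow\qquad\pi(t)\cap L_k\subseteq s_k^\sqcap.
\end{equation}
Indeed, let $p\in L_k$ be an upper bound of $t_j^\sqcap$, so $j\geq k$, and take $w\in s_j^\sqcap\cap t_j^\sqcap$. Then $p\geq w$, $w\sqcap s_j$ and $s_j\leq s_k$, so $p\sqcap s_k$ by edge-preservation.

\emph{Values and fibres.} Suppose $s\approx t$ and let $U\subseteq\pi(t)$ be a full up-set. By \eqref{Near}, $U$ meets every star $s_k^\sqcap$, so it contains all upper bounds of these stars, i.e.\ $\pi(s)\subseteq U$. Taking $s=t$ shows that $\pi(t)$ is a minimal full up-set, so $\pi(t)\in\Spec\PP$ by Lemma~\ref{Points}. Taking $U=\pi(t)$ then shows that $s\approx t$ implies $\pi(s)=\pi(t)$. Conversely, if $\pi(s)=\pi(t)$, then any vertex of this set in $L_k$ lies in $s_k^\sqcap\cap t_k^\sqcap$, by \eqref{Near} applied to $s\approx s$ and $t\approx t$. Thus
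\begin{equation}\label{Fibres}
\pi(s)=\pi(t)\qquad\Leftrightarrow\qquad s\approx t.
\end{equation}

\emph{Surjectivity.} Let $S\in\Spec\PP$. As $S$ is a full up-set, the finite sets $S\cap L_k$ are non-empty and $f_k$ maps $S\cap L_{k+1}$ into $S\cap L_k$. K\H{o}nig's lemma gives a thread $s$ with all its terms in $S$. Then $\pi(s)\subseteq S$, so $\pi(s)=S$ by minimality.

\emph{Separation.} Given distinct $S,T\in\Spec\PP$, take threads $s$ in $S$ and $t$ in $T$ as above. By \eqref{Fibres}, $s_k^\sqcap\cap t_k^\sqcap=\emptyset$ for some $k$. No point $\pi(u)$ contains both $s_k$ and $t_k$, for \eqref{Near} would then put $u_k$ in both stars. So $s_k^\in$ and $t_k^\in$ are disjoint neighbourhoods of $S$ and $T$.

Finally, $\pi$ is continuous, because $p\in\pi(t)$ is always witnessed by a single coordinate of $t$. A continuous surjection from a compact space onto a Hausdorff space is a quotient map, so \eqref{Fibres} yields $\Spec\PP\cong L_\infty/{\approx}$. This space is compact Hausdorff with a countable subbasis, hence metrizable by Urysohn's theorem.
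\end{proof}

\subsection{\Fraisse{} limits}

\begin{dfn}
A sequence $(G_n,\sqsupset^m_n)$ in $\mathbf C$ is \emph{lax-\Fraisse{}} if it is
\begin{itemize}
\item \emph{cofinal}: each object of $\mathbf C$ receives a morphism of $\mathbf C$ from some $G_n$, and
\item \emph{lax-absorbing}: for each $A\colon H\to G_m$ in $\mathbf C$ there are $n\geq m$ and $B\colon G_n\to H$ in $\mathbf C$ with $AB\subseteq{\sqsupset^m_n}$.
\end{itemize}
It is \emph{\Fraisse{}} if, moreover, $n$ and $B$ can always be chosen with $AB={\sqsupset^m_n}$.
\end{dfn}

If $n$ works for $A$, then so does each $n'\geq n$, with $B\,{\sqsupset^n_{n'}}$ in place of $B$.

For the existence of \Fraisse{} sequences, $\mathbf C$ is understood to have only countably many objects up to isomorphism in $\mathbf C$. This is automatic if $\mathbf C$ contains the graph isomorphisms between its objects. The convention is implicit in \cite[Proposition~4.30]{BBV2} and explicit in \cite[\S2.2]{Mal2}, and Example~\ref{Uncountable} shows that it cannot simply be omitted. We use it only for part~\ref{m.exists} below.

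\begin{thm}[{\cite[Theorem~4.34]{BBV2}}]\label{Main}
Suppose that $\mathbf C\subseteq\mathbf B$ is directed and has amalgamation, and that its edge-witnessing morphisms and its star-refining morphisms are both wide. Then:
\begin{enumerate}
\item\label{m.exists} $\mathbf C$ has a \Fraisse{} sequence.
\item\label{m.ideals} $\mathbf C\subseteq\mathbf E$, and both of these classes of morphisms are wide ideals.
\item\label{m.faithful} Each lax-\Fraisse{} sequence in $\mathbf C$ is edge-faithful and has a subsequence which is both edge-witnessing and star-refining.
\item\label{m.unique} The spectra of any two lax-\Fraisse{} sequences in $\mathbf C$ are homeomorphic.
\item\label{m.metric} These spectra are metrizable.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{m.exists}: Fix countably many objects representing all isomorphism classes, and enumerate $\omega\times\omega$ so that the $n$\textsuperscript{th} pair $(m,i)$ has $m\leq n$. Start from any $G_0$. Whenever $G_m$ is constructed, list the morphisms from the representatives to $G_m$ as $(A_{m,i})_{i\in\omega}$, allowing repetitions. At step $n$, take the $n$\textsuperscript{th} pair $(m,i)$ and amalgamate $A_{m,i}$ with $\sqsupset^m_n$. This gives $G_{n+1}$ and morphisms $\sqsupset^n_{n+1}$ and $B$ with $A_{m,i}B={\sqsupset^m_n}\,{\sqsupset^n_{n+1}}$. The resulting sequence absorbs, with equality, every listed morphism, and hence every morphism into any $G_m$. For any object $H$, directedness gives morphisms $K\to H$ and $K\to G_0$. Absorbing the latter yields $G_n\to K\to H$, so the sequence is cofinal.

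\ref{m.ideals}: Given $R\in\mathbf C$, take an edge-witnessing $W\in\mathbf C$ with the same codomain and amalgamate to get $RB=WB'$. This morphism is edge-witnessing by Lemma~\ref{Compose}\ref{c.wit} with $A=\mathrm{id}$, so $R$ is edge-surjective by Lemma~\ref{Compose}\ref{c.sur}. The first two parts of that lemma now say that both classes are ideals.

\ref{m.faithful}: Let $(G_n,\sqsupset^m_n)$ be lax-\Fraisse{} and fix $m$. Composing a member of each wide ideal, we get a morphism $W$ into $G_m$ which is both edge-witnessing and star-refining. For all large $n$ there is $B$ with $WB\subseteq{\sqsupset^m_n}$. The two properties pass to $WB$ by \ref{m.ideals}, and clearly pass to larger relations. Hence
\begin{equation}\label{Eventually}
\sqsupset^m_n\text{ is edge-witnessing and star-refining for all large }n.
\end{equation}
Any sufficiently sparse subsequence is therefore as required. Also by \eqref{Eventually}, vertices $g\sqcap h$ of $G_m$ have a common lower bound. The converse holds by edge-preservation.

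\ref{m.unique} and \ref{m.metric}: Let $(G_n)$ and $(H_n)$ be lax-\Fraisse{} sequences with induced posets $\PP$ and $\QQ$. By cofinality there is a morphism $A_0$ to $Z_0=G_0$ from some term $Z_1$ of $(H_n)$. Given $A_k\colon Z_{k+1}\to Z_k$, apply lax-absorption in the sequence from which $Z_k$ was taken. We get a strictly later term $Z_{k+2}$ of that sequence and a morphism $A_{k+1}\colon Z_{k+2}\to Z_{k+1}$ such that $A_kA_{k+1}$ is contained in the bonding relation $Z_{k+2}\to Z_k$.

Pick choice functions $a_k\subseteq A_k$ and let $Z_\infty$ be the limit of
\[
Z_0\xleftarrow{\ a_0\ }Z_1\xleftarrow{\ a_1\ }Z_2\xleftarrow{\ a_2\ }Z_3\xleftarrow{\ a_3\ }\cdots.
\]
Each $a_ka_{k+1}$ is a choice function of the bonding relation $Z_{k+2}\to Z_k$. So, by \eqref{Eventually}, Proposition~\ref{Quotient} applies to the even terms within $(G_n)$ and to the odd terms within $(H_n)$. As noted at the start of \S\ref{ss.threads}, both of these subsequences have the limit $Z_\infty$, with the same relation $\approx$. Hence both spectra are metrizable and
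\[
\Spec\PP\ \cong\ Z_\infty/{\approx}\ \cong\ \Spec\QQ.\qedhere
\]
\end{proof}

\section{Examples}\label{s.examples}

The first example computes a spectrum from Proposition~\ref{Quotient}. It also explains why $\approx$ allows distance two, whereas the quotients in \cite{IS,DT} only collapse edges.

\begin{xpl}[The arc]
Let $G_n$ be the path on the integers from $-2^n$ to $2^n$, and put $i\sqsupset^n_{n+1}j$ when $|j-2i|\leq1$. This generates a sequence in $\mathbf B$. Here $i\sqsupset^n_{n+2}j$ means $|j-4i|\leq3$, and each $j\in G_{n+2}$ is within $2$ of $4i$ for some $i\in G_n$. So $\sqsupset^n_{n+2}$ is star-refining, and Proposition~\ref{Quotient} applies by Lemma~\ref{Compose}\ref{c.star}.

Let $f_n(j)$ be $j/2$ rounded away from zero. For a thread $t$, the limit $\lambda(t)=\lim_n2^{-n}t_n$ exists and satisfies $|t_n-2^n\lambda(t)|\leq1$. Hence $\lambda(s)=\lambda(t)$ exactly when $|s_n-t_n|\leq2$ for all $n$, i.e.\ when $s\approx t$. The map $\lambda$ is continuous, and its compact image is dense in $[-1,1]$ because each $f_n$ is onto. So the spectrum is homeomorphic to $[-1,1]$. On the other hand, the constant threads $-1$, $0$ and $1$ show that the coordinatewise edge relation is not transitive.
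\end{xpl}

The second example concerns the countability convention.

\begin{xpl}\label{Uncountable}
Take the one-vertex graphs $\{\alpha\}$, for $\alpha<\omega_1$, and admit the function $\{\beta\}\to\{\alpha\}$ as a morphism only when $\alpha\leq\beta$. This subcategory of $\mathbf B$ is directed and has amalgamation, and all its morphisms are edge-witnessing and star-refining. It has no cofinal sequence, since countable subsets of $\omega_1$ are bounded.
\end{xpl}

\section{Concluding remarks}\label{s.concluding}

The proof of parts \ref{m.unique} and \ref{m.metric} of Theorem~\ref{Main} used only the star-refining half of \eqref{Eventually}, which follows from wideness, lax-absorption and Lemma~\ref{Compose}\ref{c.star}. These two parts therefore hold in every subcategory of $\mathbf B$ whose star-refining morphisms are wide. In particular they do not require edge-witnessing morphisms, which serve in \cite[Proposition~4.32]{BBV2} to express the edge relation in terms of the order. Furthermore, co-injectivity was used throughout only to ensure surjectivity.

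One motivation for spectra in \cite{BBV2} is that they are defined without passing to a quotient. That definition is unchanged here, as the quotient is only a means of comparing two spectra.

\end{document}
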